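\documentclass[aps,pra,onecolumn,superscriptaddress,floatfix]{revtex4-2}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\begin{document}

\title{Uniform law for the demixing threshold of unpolarized excited states in trapped two-component Bose--Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the two components of a trapped condensate share a profile $\phi_n$ with $n$ nodes, they demix above a threshold $g_{12}^*$ of the interspecies repulsion.
Within one-dimensional mean-field theory we prove a single asymptotic law for this threshold, which holds uniformly in $n$ and in the intraspecies repulsion $g$ as the chemical potential $\mu$ grows.
In oscillator units, $g_{12}^*(g_{12}^*-g)(\int\phi_n^4\,\dd x)^2$ approaches a universal function of $n/\mu$, equal to $0.2914$ for a Thomas--Fermi cloud and to $3/8$ for a nearly linear state.
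The function follows from a Sturm--Liouville problem in which the lattice of dark notches increases the spin stiffness by a factor of up to four.
For few notches we prove the recently proposed increase of the threshold shift by the fraction $0.678/\mu$ per notch, and show that it holds for all $n\ll\mu$.
For $n$ comparable to $\mu$ the shift is multiplied by a scaling function, which we expand to second order.
At fixed $g$ and large $n$ the threshold grows as $(\sqrt3\,\pi^2/2)\sqrt n/\ln n$, with a coefficient that first-order perturbation theory misses.
\end{abstract}

\maketitle

\section{Introduction}

The components of a uniform binary condensate with equal intraspecies couplings $g$ separate when the interspecies coupling $g_{12}$ exceeds $g$~\cite{Timmermans,AoChui}.
A trap delays the separation~\cite{Navarro}.
It also supports excited states, such as the dark--dark soliton~\cite{Morera}, in which the two components have the same profile with $n$ nodes.
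How does the threshold $g_{12}^*$ of such a state depend on $n$ and $g$ when the notches are neither few nor far apart?

For the ground state, Contreras, Pelinovsky and Slastikov proved that a parity-breaking threshold exists, and identified the eigenvalue $\sigma_0\simeq7.29$ that governs its Thomas--Fermi (TF) limit~\cite{CPS}.
The excited states were treated by Liu, Du and Zhao~\cite{LDZ}, who computed the thresholds for $n\le16$ and related them to the onset of exponential growth.
By matched asymptotics for well-separated notches near the trap center they obtained, in oscillator units,
\begin{equation}
g_{12}^*/g-1\simeq1.822\,\mu_0^{-2}\,(1+0.678\,n/\mu_0),\qquad \mu_0=(3g/2\sqrt2)^{2/3},
\label{eq:LDZ}
\end{equation}
for $n\ll\mu_0$, and they confirmed the coefficient for trains of notches by extrapolation.
Outside this range they gave fits, an estimate at the point $g_{12}=g$, and a first-order formula for weak coupling.
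The excited states of one component have been constructed for a fixed number of notches~\cite{Pelinovsky2010} and studied by a nonlinear WKB method~\cite{Konotop}.
The description of a rapidly oscillating profile through an adiabatic invariant is classical~\cite{Whitham}, and is rigorous for inhomogeneous Allen--Cahn equations~\cite{Felmer}.

In this paper we determine $g_{12}^*$ to leading order whenever $n+g$ is large, with no condition on the relative size of $n$ and $g$.
The obstacle is that the relative polarization has a pole at every node.
We remove all the poles by an exact change of variables, after which the polarization mode can be averaged over the notches.
The adiabatic description of the background, the constant $\sigma_0$ and Eq.~(\ref{eq:LDZ}) are due to the works above.
The uniform law, the spin stiffness of the notch lattice, the large-$n$ formulas and the proof of Eq.~(\ref{eq:LDZ}) are new.
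The proofs are given in the appendices.

\section{Demixing at fixed atom numbers}
\label{sec:model}

\subsection{Model}

We use the quasi-1D Gross--Pitaevskii model of Ref.~\cite{LDZ}, with $\hbar$, the atomic mass and the trap frequency set to unity, and with $g_{12}>g\ge0$.
An unpolarized state $\psi_1=\psi_2=\phi_n$ is a real, decaying solution of
\begin{equation}
-\tfrac12\phi_n''+\tfrac12x^2\phi_n+G\phi_n^3=\mu\phi_n,\qquad \int\phi_n^2\,\dd x=1,\qquad G=g+g_{12},
\label{eq:GP}
\end{equation}
with $n$ nodes and parity $(-1)^n$.
Such a state exists, for some $G$, at every $\mu>n+\frac12$, on the global branch that bifurcates from the $n$th oscillator level~\cite{Rabinowitz}.
We do not assume that it is unique.

A polarization $\delta\psi_1=-\delta\psi_2\propto u$ conserves both atom numbers when $u$ is orthogonal to $\phi_n$.
Its energy is proportional to $\int u\hat Au\,\dd x$, with
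\begin{equation}
\hat A=-\tfrac12\partial_x^2+\tfrac12x^2+(1-\gamma)G\phi_n^2-\mu,\qquad \gamma=\frac{2(g_{12}-g)}{G}\in(0,2].
\end{equation}

\subsection{Definition of the threshold}

Let $\mathcal N_-$ be the number of negative eigenvalues of $\hat A$ on the complement of $\phi_n$.
As in Ref.~\cite{LDZ}, $g_{12}^*$ is the infimum of the couplings $g_{12}>g$ at which $\mathcal N_->n$, along a continuous family of states with fixed $n$ and $g$.

It is convenient to vary $\gamma$ at fixed $\phi_n$.
At $\gamma=0$ the zero mode of $\hat A$ is $\phi_n$, and all eigenvalues decrease strictly with $\gamma$.
The next one reaches zero at some $\gamma_*>0$, and its eigenfunction has $n+1$ nodes and the parity opposite to that of $\phi_n$.
For $\gamma>\gamma_*$ we therefore have $\mathcal N_-\ge n+1$.
For $0<\gamma<\gamma_*$ the operator is invertible and has $n+1$ negative eigenvalues.
The constraint removes exactly one of them, so that $\mathcal N_-=n$, if~\cite{KKS}
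\begin{equation}
\mathcal Q=\int\phi_n\hat A^{-1}\phi_n\,\dd x<0 .
\end{equation}
With the inverse taken in the parity sector of $\phi_n$, $\mathcal Q$ increases with $\gamma$ on $(0,\gamma_*]$.
We thus have to locate $\gamma_*$ and to find the sign of $\mathcal Q$.

\section{The threshold law}
\label{sec:law}

\subsection{Core and wings}

With $X=x/\sqrt{2\mu}$, $\e=1/(2\mu)$ and $U=(G/\mu)^{1/2}\phi_n$, the condensate and a zero mode $u$ of $\hat A$ obey
\begin{equation}
\e^2U''=(U^2-m)U,\qquad \e^2u''=[(1-\gamma)U^2-m]u,\qquad m=1-X^2 .
\label{eq:scaled}
\end{equation}
At frozen $m$ the first equation conserves
\begin{equation}
H=\tfrac12\e^2U'^2+\tfrac12mU^2-\tfrac14U^4 .
\label{eq:H}
\end{equation}
Its periodic solutions are Jacobi sn functions of modulus $k$, with squared amplitude $2k^2m/(1+k^2)$ and period $\e T$, where $T=4K\sqrt{(1+k^2)/m}$.
Here $K$ and $E$ are the complete elliptic integrals.
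The energy and the averages $\rho=\langle U^2\rangle$ and $w=\langle U^4\rangle$ are
\begin{equation}
H=\frac{k^2m^2}{(1+k^2)^2},\qquad \rho=\frac{2m}{1+k^2}\Big(1-\frac EK\Big),\qquad w=\tfrac43(m\rho-H).
\label{eq:averages}
\end{equation}
The action $I=\oint\e U'\,\dd U=T(4H-m\rho)/3$ equals $\frac{4\sqrt2}{3}m^{3/2}\,i(k)$, where $i$ increases from $0$ to $1$.
Its conservation along the trap fixes $k(X)$ through
\begin{equation}
i(k)\equiv\frac{\sqrt2\,[(1+k^2)E-(1-k^2)K]}{(1+k^2)^{3/2}}=\Big(\frac{m_*}{m}\Big)^{3/2},
\label{eq:action}
\end{equation}
with a constant $0<m_*\le1$.

The notches fill the core $|X|<X_*=\sqrt{1-m_*}$.
In the wings $X_*\le|X|\le1$ we set $k=1$, which gives the TF values $H=m^2/4$, $\rho=m$ and $w=m^2$.
Two nodes per period give the filling $\nu=n/\mu$ as
\begin{equation}
\nu=8\int_0^{X_*}\frac{\dd X}{T}.
\label{eq:nu}
\end{equation}
At fixed $X$ both $T$ and $\rho$ increase with $k$, and $k$ increases with $m_*$.
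Hence $\nu$ falls strictly from $1$ to $0$ as $m_*$ grows, and it labels the profiles.
We write $M(\nu)=2\int_0^1\rho\,\dd X$, which decreases strictly with $\nu$, and $W(\nu)=2\int_0^1w\,\dd X$.

\subsection{Spin stiffness of the notch lattice}

The relative polarization $y=u/U$ obeys $-\e^2(U^2y')'=\gamma U^4y$.
Without nodes, averaging would replace $U^2$ by its harmonic mean.
With nodes this mean has to be understood as a finite part, which is supplied by the exact identity
\begin{equation}
\frac1{U^2}=\frac{U^2}{4H}-\frac{\e^2}{2H}\Big(\frac{U'}U\Big)'.
\end{equation}
The effective stiffness is therefore $4H/\rho$.
It rises from $m$ in the absence of notches to $4m$ for a sinusoidal profile.
With $\gamma=\e^2\sigma$ the averaged problem is
\begin{equation}
-\frac{\dd}{\dd X}\Big(\frac{4H}{\rho}\,\frac{\dd y}{\dd X}\Big)=\sigma\,w\,y,\qquad y(0)=0,\qquad y\ \text{bounded at }X=1 .
\label{eq:SL}
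\end{equation}
Let $\sigma(\nu)$ be its lowest eigenvalue, and define
\begin{equation}
\Psi(\nu)=\frac{\sigma(\nu)\,W(\nu)^2}{16\,M(\nu)^2}\quad(0\le\nu<1),\qquad \Psi(1)=\frac38 .
\label{eq:Psi}
\end{equation}
At $\nu=0$ the problem is that of Refs.~\cite{CPS,LDZ}, with $\sigma(0)=\sigma_0=7.286$, and $\Psi(0)=\sigma_0/25=0.2914$.

\subsection{Statement of the law}

Let $P=\int\phi_n^4\,\dd x$ and $S=g_{12}(g_{12}-g)P^2$.
Appendices~\ref{app:bounds} to \ref{app:constr} prove the following statement.

\emph{The function $\Psi$ is positive and continuous on $[0,1]$.
For every $\Delta>0$ there is a $\mu_\Delta$ such that every unpolarized state with $\mu\ge\mu_\Delta$, whatever $n$, $g$ and $g_{12}>g$, has $\mathcal N_-=n$ if $S<\Psi(n/\mu)-\Delta$ and $\mathcal N_->n$ if $S>\Psi(n/\mu)+\Delta$.
If $n/\mu$ stays below a constant smaller than one and $\mu$ is large enough, $\mathcal N_-$ exceeds $n$ exactly when $\gamma>\gamma_*$.}

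The last sentence establishes, in its range, the numerical observation of Ref.~\cite{LDZ} that the mode with $n+1$ nodes is the first to cross zero.
Since $\mu\ge n+\frac12$ and $G=O(\mu^{3/2})$, the chemical potential is large whenever $n+g$ is.
The threshold therefore obeys
\begin{equation}
g_{12}^*\,(g_{12}^*-g)\,P^2=\Psi(n/\mu)+o(1)\qquad(n+g\to\infty),
\label{eq:law}
\end{equation}
uniformly, with $P$ and $\mu$ those of the state at threshold.
The left side contains $g_{12}^*$ twice because $S=\gamma(2+\gamma)(GP)^2/8$.
The factor $2+\gamma$ describes a change of the stiffness by the interspecies repulsion itself, which matters only for nearly linear states.

\section{The three regimes}
\label{sec:regimes}

Equation~(\ref{eq:law}) can be made explicit in $n$ and $g$.
We use the exact relations
\begin{equation}
G=\sqrt2\,\mu^{3/2}M_\e,\qquad P=\frac{W_\e}{\sqrt{2\mu}\,M_\e^2},\qquad S=\frac{\gamma(2+\gamma)W_\e^2}{32\,\e^2M_\e^2},
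\label{eq:relations}
\end{equation}
where $M_\e=\int U^2\,\dd X$ and $W_\e=\int U^4\,\dd X$.
Along a subsequence, states with $\mu\to\infty$ belong to one of two cases.
In the first (Appendix~\ref{app:finite}), $n/\mu\to\nu<1$, $M_\e\to M(\nu)$ and $\gamma_*/\e^2\to\sigma(\nu)$.
At threshold $G\simeq2g$, and $n=O(g^{2/3})$.
In the second (Appendix~\ref{app:small}), $n/\mu\to1$ and $M_\e\to0$, so that $n\gg g^{2/3}$.
The sign $\simeq$ means, in this section and in the appendices, that the ratio tends to one.

\subsection{Few notches}

For $n\ll\mu_0$ the effect of the notches is smaller than the error allowed in Eq.~(\ref{eq:law}).
The sharper analysis of Appendix~\ref{app:few} proves that, as $g\to\infty$ with $n=o(\mu_0)$,
\begin{equation}
\frac{g_{12}^*}{g}-1=\frac{\sigma_0}{4\mu_0^2}\Big[1+\frac{b-2}{\sqrt2}\,\frac n{\mu_0}+o\Big(\frac{n+1}{\mu_0}\Big)\Big],
\qquad b=\frac{y_0'(0)^2}{\int_0^1my_0'^2\,\dd X}=2.959,
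\label{eq:few}
\end{equation}
where $y_0$ is the lowest eigenfunction of Eq.~(\ref{eq:SL}) at $\nu=0$.
This is Eq.~(\ref{eq:LDZ}), now with an error estimate and for a number of notches that may grow with $g$.
No assumption is made on their positions or their spacing.

\subsection{A lattice of notches}

Let $g\to\infty$ with $n/\mu_0\to s<\infty$.
The first case applies, with $\mu\simeq\mu_0(3M/4)^{-2/3}$ and $g_{12}^*/g-1\simeq\gamma_*$, so that
\begin{equation}
\frac{g_{12}^*}{g}-1\simeq\frac{\sigma_0}{4\mu_0^2}\,F(s),\qquad
F=\frac{\sigma(\nu)}{\sigma_0}\Big[\frac{3M(\nu)}4\Big]^{4/3},\qquad s=\nu\Big[\frac{3M(\nu)}4\Big]^{-2/3}.
\label{eq:F}
\end{equation}
The variable $s$ increases from $0$ to $\infty$ with $\nu$.
However large the condensate, the excitation level thus changes the threshold shift by a finite factor once $n$ is comparable to $\mu_0$.
Appendix~\ref{app:few} gives the expansion
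\begin{equation}
F(s)=1+0.678\,s-0.32\,s^2+O\big(s^3\ln^3(1/s)\big).
\label{eq:Fexp}
\end{equation}
The quadratic coefficient lies in the range from $-0.33$ to $-0.25$ that Ref.~\cite{LDZ} obtained from fits at $n=1$, $2$ and $4$.

\subsection{Highly excited states}

For $n\to\infty$ with $n\gg g^{2/3}$ the second case applies, and $\Psi\to3/8$.
Equations~(\ref{eq:relations}) and (\ref{eq:MW}) give $P\simeq L/(\pi^2\sqrt{2n})$, with $L\simeq\ln[n^{3/2}/(G+\sqrt n)]\to\infty$.
Equation~(\ref{eq:law}) then implies $g_{12}^*-g=o(\sqrt n)$, so that $G$ can be replaced by $g$ in the logarithm, and
\begin{equation}
g_{12}^*\,(g_{12}^*-g)\simeq\frac{3\pi^4}{4}\,\frac{n}{\ln^2[\,n^{3/2}/(g+\sqrt n)\,]} .
\label{eq:high}
\end{equation}
For $g^{2/3}\ll n\ll g^2$ the shift is linear in $n$ up to the logarithm, and it becomes comparable to $g$ when $n$ is of order $g^2\ln^2g$.
At fixed $g$,
\begin{equation}
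g_{12}^*\simeq\frac{\sqrt3\,\pi^2}{2}\,\frac{\sqrt n}{\ln n}\qquad(n\to\infty).
\label{eq:fixed}
\end{equation}

For $g=O(\sqrt n)$ the integral $P$ can be replaced by its value $\bar P_n$ for the $n$th Hermite function, which gives the closed formula
\begin{equation}
g_{12}^*\simeq\frac g2+\sqrt{\frac{g^2}4+\frac3{8\bar P_n^2}},\qquad
\bar P_n=\frac1{\sqrt{2\pi}}\sum_{l=0}^nc_lc_{n-l}^2,\qquad c_l=\frac1{4^l}\binom{2l}{l}.
\label{eq:closed}
\end{equation}
The sum follows from Parseval's identity and the Laguerre expansion $L_n=\sum_lc_{n-l}L_l^{(-1/2)}$, and $c_l\simeq(\pi l)^{-1/2}$ gives $\bar P_n\simeq\ln n/(\pi^2\sqrt{2n})$.
Table~\ref{tab:compare} compares Eq.~(\ref{eq:closed}) with the published thresholds.
The agreement improves with $n$ and is about $1\%$ at $n=16$.

The first-order formula of Ref.~\cite{LDZ} reads $g_{12}^*(\bar P_n+\bar M_n)=1$ at $g=0$.
Here $\bar M_n=(2\pi)^{-1/2}\sum_lc_lc_{n-l}c_{n+1-l}\simeq\bar P_n$ is the overlap of the densities of adjacent levels.
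That formula gives $g_{12}^*\bar P_n\to1/2$, whereas the true limit is $\sqrt{3/8}$.
It fails because the interaction energy at threshold remains comparable to the level spacing.

\begin{table}[t]
\caption{Values of Eq.~(\ref{eq:closed}), with the thresholds reported in Ref.~\cite{LDZ} in parentheses where available.}
\label{tab:compare}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$n$ & $\bar P_n$ & $g=0$ & $0.5$ & $1$ & $2$\\
\hline
4 & 0.2106 & 2.91 (2.97) & 3.17 (3.26) & 3.45 (3.57) & 4.07 (4.25)\\
8 & 0.1689 & 3.62 & 3.88 (3.94) & 4.16 (4.24) & 4.76 (4.87)\\
16 & 0.1330 & 4.61 (4.63) & 4.86 (4.89) & 5.13 (5.18) & 5.71 (5.78)\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusions}

At large chemical potential the demixing threshold of every unpolarized state is fixed by the integral $\int\phi_n^4\,\dd x$ and by one function of the filling $n/\mu$.
The known TF law describes the beginning of this function, and the growth as $\sqrt n/\ln n$ describes its end.
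The law is asymptotic, and we have not derived a rate of convergence; for nearly linear states the small parameter of the proof is an inverse power of a logarithm.
We have not proved that the threshold increases at each step in $n$ for all couplings, nor that the pitchfork is supercritical, both of which Ref.~\cite{LDZ} finds numerically.
All statements concern the 1D mean-field model, which requires $\mu$ to stay below the transverse level spacing.

\appendix

\section{Bounds on the condensate}
\label{app:bounds}

By parity we work on $X\ge0$, and we take $\e$ small.
We write $q=U^2$, $v=m-q$ and $d=\e^{2/3}$, and use $\lesssim$ for an inequality up to a constant.
The energy (\ref{eq:H}) and its distance from the separatrix, $D=m^2/4-H$, satisfy
\begin{equation}
H'=-Xq,\qquad H=\int_X^\infty X'q\,\dd X'>0,\qquad D=\tfrac14v^2-\tfrac12\e^2U'^2,\qquad D'=-Xv .
\label{eq:HD}
\end{equation}

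Since $\e^2v''=2qv-2\e^2U'^2-2\e^2$, the function $v$ is strictly concave wherever $v\le0$.
It thus stays negative beyond any point at which $v\le0$ and $v'\le0$.
From such a point on, $q$ is convex and decays, so that $q>0$ and $q'<0$.
Hence $v(0)>0$, and $v$ has a single zero $X_b<1$.
Let $m_b=m(X_b)$ and take $U>0$ beyond $X_b$.
There $U$ is convex, and $U'(X_b)\ge-X_b/\sqrt{m_b}$, which gives $U(1)\ge\sqrt{m_b}/2$ and $|U'(1)|\le1/\sqrt{m_b}$.
The condition $H(1)>0$ then yields $m_b^3<32\e^2$, so that $m_b<4d$.

For $X\le X_b$ we have $q\le m$, so that $H\ge mq/4$ and $H\ge\e^2U'^2/2$.
Therefore
\begin{equation}
q\le4H/m,\qquad q^2\le4H,\qquad \e^2q'^2\le8Hq,\qquad \e|q'|\lesssim H/\sqrt m .
\label{eq:inner}
\end{equation}
On this interval $D$ decreases, and $D\ge0$ at every extremum of $U$.
In particular, $h\equiv H(0)\le1/4$.
At an extremum $X_1\ge1/2$, with values $q_1$ and $m_1$, Sturm comparison gives $q\ge q_1\cos^2[\sqrt{m_1}(X-X_1)/\e]$ over a quarter period.
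Thus $\pi\e q_1/(8\sqrt{m_1})\le H(X_1)\le m_1q_1/2$, and
\begin{equation}
m_1\gtrsim d .
\label{eq:extremum}
\end{equation}

For $X\ge X_b$ put $z=1+(X-X_b)/d$.
The ratio $(q-m)/\e^2$ is $O(z^2/d^2)$, and it exceeds $1/d^2$ for $X\ge1+d$.
The second fact gives exponential decay.
The first limits $\kappa=-U'/U$ to $O(z/d)$, since otherwise $\kappa'=\kappa^2-(q-m)/\e^2$ would make $\kappa$ diverge within a distance $d$.
Integrating the bound on $\kappa$ gives a lower bound on $H$, and we obtain
\begin{equation}
q\lesssim q(X_b)e^{-2z},\qquad q(X_b)<4d,\qquad |q'|\lesssim zq/d,\qquad q\lesssim zH/d .
\label{eq:tail}
\end{equation}

\section{Regular equations for the polarization mode}
\label{app:mode}

For a solution $u$ of Eq.~(\ref{eq:scaled}) define
\begin{equation}
J=\e^2(Uu'-U'u),\qquad Y=\frac{\e^2U'u'+(m-q/2)Uu}{2H},\qquad\text{so that}\qquad u=UY-\frac{JU'}{2H}.
\label{eq:JY}
\end{equation}
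Differentiation gives $J'=-\gamma qUu$ and $(2HY)'=qJ/(2\e^2)-\gamma qU'u-2XUu$.
Eliminating $u$ yields the exact system
\begin{equation}
J'=-\gamma q^2Y+fJ,\qquad Y'=\frac{pJ}{\e^2}-fY,\qquad
f=\frac{\gamma qq'}{4H},\qquad p=\frac q{4H}+\frac{\gamma\e^2q'^2}{16H^2}+\frac{\e^2Xq'}{4H^2},
\label{eq:system}
\end{equation}
whose coefficients are regular at the nodes.
At $X=0$, $u$ has the parity of $U$ if $J=0$ and the opposite parity if $Y=0$.
We take the decaying solution, normalized by $Y(\infty)=1$, which depends continuously on $\gamma$ and has $Y\equiv1$ at $\gamma=0$.
Then $\gamma_*$ is the first positive zero of $Y(0)$.

To control the edge, choose $X_e\in[\frac12,X_b]$ with $m_e=m(X_e)\ge d$, and set
\begin{equation}
H_e=H(X_e),\qquad q_e=\sup_{X\ge X_e}q,\qquad \Lambda=H_e/\e^2+\sqrt{m_e}/\e,\qquad \eta=\gamma q_e\Lambda .
\end{equation}
Equations~(\ref{eq:inner}) and (\ref{eq:tail}) give
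\begin{equation}
|p|H\lesssim q+\frac\e{\sqrt m},\quad \frac{|q'|}H\lesssim\frac1{\e\sqrt m}\quad(X\le X_b);\qquad
|p|H\lesssim z^3d,\quad \frac{|q'|}H\lesssim\frac{z^2}{d^2}\quad(X\ge X_b).
\label{eq:pbounds}
\end{equation}
Let $\bar q(X)=\sup_{X'\ge X}q$.
Using $\int_{X_e}^\infty q\le2H_e$, $\int_{X_e}^1m^{-1/2}\le2\sqrt{m_e}$ and $1/d\le\sqrt{m_e}/\e$, we find that $|f|$ and $\gamma\bar qH|p|/\e^2$ both have integrals $O(\eta)$ over $[X_e,\infty)$.
The first equation of the system gives
\begin{equation}
J(X)=\gamma\int_X^\infty\exp\Big(-\int_X^{X'}f\Big)\,q^2Y\,\dd X',
\label{eq:Jint}
\end{equation}
and $\int_X^\infty q^2\le2\bar qH$.
The second equation thus becomes a Volterra equation for $Y$ of norm $O(\eta)$.
For small $\eta$ and $X\ge X_e$ it follows that
\begin{equation}
Y=1+O(\eta),\qquad 0<J\lesssim\gamma\bar qH,\qquad
\Phi\equiv\int_X^\infty Uu\,\dd X'=[1+O(\eta)]\int_X^\infty q\,\dd X' .
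\label{eq:edge}
\end{equation}
The last estimate uses $Uu=qY-Jq'/4H$ and $\gamma\int_X^\infty\bar q|q'|\lesssim\eta H$.

Inside the cloud we use an elementary averaging principle.
Consider linear systems on a compact interval whose coefficients are uniformly bounded and have uniformly convergent primitives.
If the solutions converge at an endpoint, they converge uniformly to a solution of the limit system.
Indeed, they are uniformly Lipschitz by Gronwall's inequality, and one can pass to the limit in the integral equations.
Additional coefficients that tend to zero in $L^1$ do not change the limit.
Neither does a term $r'j$ in the equation for $Y$, where $j$ is the other unknown and $r\to0$ uniformly, since it is absorbed by passing to $Y-rj$.

\section{States of finite amplitude}
\label{app:finite}

Consider states with $\e\to0$ and $h\to h_0>0$.
Since $|H'|\le1$ on $[0,1]$, a subsequence of the $H$ converges uniformly to a function $H_0$.
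Equation~(\ref{eq:inner}) gives $H'\ge-4XH/m$, so that $H\ge hm^2$ for $X\le X_b$.
The function $D_0=m^2/4-H_0$ is nonincreasing, and it vanishes at $X=1$ by Eq.~(\ref{eq:tail}).
It is therefore positive on an interval $[0,X_*)$, possibly empty, and zero beyond it.

On compact subsets of $[0,X_*)$ the frozen orbit of energy $H_0$ with $q\le m$ is periodic, with bounded period.
By continuous dependence over one period, $(U,\e U')$ follows this orbit up to $o(1)$.
Hence $q$ and $q^2$ converge weakly to $\rho$ and $w$, adjacent nodes are $\e[T/2+o(1)]$ apart, and $H_0'=-X\rho$.
Because $\partial_HI=T$ and $\partial_mI=-T\rho/2$, the action is constant in the core.
It is positive and at most $\frac{4\sqrt2}3m^{3/2}$, so that $X_*<1$, and continuity at $X_*$ gives Eq.~(\ref{eq:action}).

Beyond $X_*$, the relations $D'=-Xv$ and $v\ge0$ show that $q\to m$ in $L^1$.
Sturm comparison keeps the nodes at least $\pi\e$ apart.
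Since $\e|U'|\le1$, each node in a compact subset of $(X_*,1)$ adds an amount $\gtrsim\e$ to $\int v$, and there are only $o(1/\e)$ such nodes.
Small neighborhoods of $X_*$ and $1$ contribute arbitrarily little to $\e n$.
Thus $n/\mu$ tends to the value $\nu<1$ of Eq.~(\ref{eq:nu}), which determines the limit profile, and $M_\e\to M(\nu)$ and $W_\e\to W(\nu)$.

Now let $\gamma/\e^2\to\sigma<\infty$ and $j=J/\e^2$.
On compact subsets of $[0,1)$ we have $f=O(\e)$ and $p=q/4H+O(\e)$, and the limit of Eq.~(\ref{eq:system}) is
\begin{equation}
j'=-\sigma wy,\qquad y'=\rho j/4H_0 .
\label{eq:limit}
\end{equation}
For fixed $X_e$ close to $1$ we have $q_e\le m_e$, $H_e\lesssim m_e^2$ and $\eta\lesssim m_e^3+o(1)$.
By Eq.~(\ref{eq:edge}), every limit $(y,j)$ of $(Y,j)$ tends to $(1,0)$ as $X\to1$.
It is therefore the bounded solution of Eq.~(\ref{eq:limit}) with $y(1)=1$.
Its value at $X=0$ is positive for $\sigma<\sigma(\nu)$ and changes sign at $\sigma(\nu)$.
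Hence $\gamma_*/\e^2\to\sigma(\nu)$, and by Eq.~(\ref{eq:relations}) the value of $S$ at $\gamma_*$ tends to $\Psi(\nu)$.

\section{States of small amplitude}
\label{app:small}

Consider now states with $\e\to0$ and $h\to0$, with no condition on $h/\e$.
The min--max principle and $\sup q\le2\sqrt h$ give $n+\frac12\le\mu\le n+\frac12+2\mu\sqrt h$, so that $n/\mu\to1$.
Put
\begin{equation}
L=-\ln(h+\e),\qquad \delta(X)=(h+\e)/m^{3/2},\qquad \tau=\operatorname{artanh}X .
\end{equation}
We work where $\delta$ is below a small constant, which implies $X<X_b$, and we use $\int_0^X\delta\,\dd X'/m\lesssim\delta$.
The condensate obeys the exact identities
\begin{equation}
\e^2q''=4H-4mq+3q^2,\qquad \e^2q'^2=8Hq-4mq^2+2q^3,\qquad \e^2(qq')'=12Hq-8mq^2+5q^3 .
\label{eq:moments}
\end{equation}

The first identity reads $q/H=1/m+(3q^2-\e^2q'')/(4mH)$.
We integrate it with the weight $1$ or $X$.
By Eq.~(\ref{eq:inner}), $\e^2|q'|/H\lesssim\e/\sqrt m$ and $|(1/mH)'|\lesssim1/(m^2H)$, so that one integration by parts bounds the term with $q''$ by $O(\e/m^{3/2})$.
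The weight $X$ gives
\begin{equation}
\ln\frac H{h\sqrt m}=-\int_0^X\frac{3X'q^2}{4mH}\,\dd X'+O(\e/m^{3/2}).
\end{equation}
Hence $H\lesssim h\sqrt m$, which makes the integrand $O(h/m^{5/2})$, and
\begin{equation}
H=h\sqrt m\,[1+O(\delta)],\qquad \int_0^X\frac qH\,\dd X'=\tau+O(\delta).
\label{eq:wkb1}
\end{equation}
We divide the third identity by $8mh^2$, integrate its left side by parts, and use $q\lesssim h/\sqrt m$.
We then divide the second identity by $H^2$.
These two steps give
\begin{equation}
\int_0^X\frac{q^2}{h^2}\,\dd X'=\tfrac32\tau+O(\delta),\qquad \int_0^X\frac{\e^2q'^2}{H^2}\,\dd X'=2\tau+O(\delta).
\label{eq:wkb2}
\end{equation}
The remaining coefficients are derivatives up to small terms,
\begin{equation}
f=\Big(\frac{\gamma q^2}{8H}\Big)'-\frac{\gamma Xq^3}{8H^2},\qquad
\frac{\e^2Xq'}{4H^2}=\Big(\frac{\e^2Xq}{4H^2}\Big)'-\frac{\e^2q}{4H^2}-\frac{\e^2X^2q^2}{2H^3}.
\label{eq:parts}
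\end{equation}
The first relation gives $\int_0^Xf=O(\delta)$.
In the second, the differentiated function and the integrals of the last two terms are $O(\e\delta/h)$.

Choose $m_e=L^{1/2}(h+\e)^{2/3}$, so that $\delta_e=L^{-3/4}$ and $\tau_e\simeq L/3$.
Equations~(\ref{eq:inner}) and (\ref{eq:extremum}) give $q_e\lesssim\min(\sqrt{H_e},H_e/d)\lesssim H_e/(h+\e)^{2/3}$.
Thus $q_e\sqrt{m_e}\lesssim hL^{1/2}$ and $q_eH_e\lesssim h^2L^{1/2}$.
The edge is then negligible in $M_\e$ and $W_\e$, and Eqs.~(\ref{eq:wkb1}) and (\ref{eq:wkb2}) yield
\begin{equation}
M_\e\simeq2h\int_0^1\frac{\dd X}{\sqrt m}=\pi h,\qquad W_\e\simeq3h^2\tau_e\simeq h^2L .
\label{eq:MW}
\end{equation}
With $\vartheta=\sqrt\gamma\,h\tau_e/\e$ this gives $S\simeq9(2+\gamma)\vartheta^2/(32\pi^2)$.

Suppose that $S\to S_0<\infty$, and pass to a subsequence on which $\gamma$ and $\vartheta$ converge.
In terms of $t=\tau/\tau_e\in[0,1]$ and $j=J/(\e h\sqrt\gamma)$, the system (\ref{eq:system}) reads
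\begin{equation}
\frac{\dd j}{\dd t}=-\vartheta\,\frac{mq^2}{h^2}\,Y+\tau_emf\,j,\qquad \frac{\dd Y}{\dd t}=\vartheta\,mp\,j-\tau_emf\,Y .
\end{equation}
By Eq.~(\ref{eq:inner}), $\tau_em|f|\lesssim\vartheta$, and all coefficients are bounded except for the last term of $p$.
By Eq.~(\ref{eq:parts}), that term contributes $r'j$ with $r=O(\delta_e)$, and a coefficient that is $O(\delta_e)$ in $L^1$.
At the edge, $\eta$ and $j(X_e)$ are $O(L^{-1/2})$.
The averaging principle therefore gives the limit
\begin{equation}
\frac{\dd j}{\dd t}=-\frac{3\vartheta}2\,Y,\qquad \frac{\dd Y}{\dd t}=\frac{(2+\gamma)\vartheta}8\,j,\qquad (Y,j)=(1,0)\ \text{at }t=1 .
\end{equation}
Its solution is
\begin{equation}
Y=\cos\big[\pi\sqrt{2S_0/3}\,(1-t)\big].
\label{eq:cos}
\end{equation}
At fixed $\phi_n$, $S$ increases with $\gamma$.
If $S_0<3/8$, Eq.~(\ref{eq:cos}) shows that $Y(0)>0$ for $\gamma$ and for all smaller values, so that $\gamma<\gamma_*$.
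If instead $\liminf S>3/8$, then $Y(0)<0$ at a smaller value of $\gamma$ for which $S$ is slightly above $3/8$, so that $\gamma>\gamma_*$.

\section{The atom-number constraint}
\label{app:constr}

Let $\chi$ be the decaying solution of $-\e^2\chi''+[(1-\gamma)q-m]\chi=U$ with the parity of $U$.
Then $\mathcal Q$ has the sign of $\int_0^\infty U\chi\,\dd X$.
Form $\tilde J$ and $\tilde Y$ from $\chi$ as in Eq.~(\ref{eq:JY}).
They obey Eq.~(\ref{eq:system}) with the additional terms $-q$ and $-q'/4H$, respectively.
Moreover $\tilde J(0)=0$ and $Y\tilde J-\tilde YJ=\e^2(u\chi'-u'\chi)=\Phi$.
With $\Omega=\Phi/J$, differentiation gives two expressions for $U\chi$,
\begin{equation}
U\chi=-\Big(\frac{\tilde J\Phi}J\Big)'-q\Omega(2-\gamma q\Omega)
=-\Big(\frac{\tilde Y\Phi}Y\Big)'+\frac{p\Phi^2}{\e^2Y^2}-\frac{q'\Phi}{2HY}.
\end{equation}
We use the first on $[0,X_e]$, provided that $J>0$ there, and the second beyond $X_e$.
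The boundary terms at $X_e$ combine to $-\Phi^2/(YJ)<0$.
Equations~(\ref{eq:tail}), (\ref{eq:pbounds}) and (\ref{eq:edge}) bound the integral over the edge, and
\begin{equation}
\int_0^\infty U\chi\,\dd X\le-\int_0^{X_e}q\Omega(2-\gamma q\Omega)\,\dd X+O(H_e\Lambda).
\label{eq:Qbound}
\end{equation}

For the states of Appendix~\ref{app:finite} we take $\gamma=\gamma_*$.
The limit functions $y$ and $j$ are positive on $(0,1)$, $j$ decreases, and $j(0)>0$.
Put $a=w/\rho$ and $\bar a(X)=\int_X^1wy/\int_X^1\rho y$, so that $\e^2\Omega\to1/(\sigma\bar a)$.
After multiplication by $\e^2$, the right side of Eq.~(\ref{eq:Qbound}) becomes, in the limit,
\begin{equation}
-\int_0^{X_e}\frac{\rho\,(2\bar a-a)}{\sigma\bar a^2}\,\dd X+O(m_e^4).
\end{equation}
It suffices to prove $2\bar a>a$ and then to take $m_e$ small.

Let $q_{\max}$ be the squared amplitude of the frozen orbit.
Since $\langle\mathrm{sn}^2\rangle\ge\frac12$ and $w\ge\rho^2$, we have $q_{\max}/2\le\rho\le a\le q_{\max}$.
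Together with $H_0\le mq_{\max}/2$ this gives $\rho/4H_0\ge\frac14$, and hence $y\ge Xj/4$.
Fix $X$ in a wing, and let $m'=1-X'^2$.
Let $X_{1/2}$ be the point at which $m'=m/2$, and $j_{3/4}$ the value of $j$ at $m'=3m/4$.
Then
\begin{align}
X_{1/2}\int_X^1\Big(m'-\frac m2\Big)m'y\,\dd X'
&\ge\int_X^1\Big(m'-\frac m2\Big)m'X'y\,\dd X'
=\frac{m^3y(X)}{24}+\int_X^1\Big(\frac{m'^2}6-\frac{mm'}8\Big)j\,\dd X'\nonumber\\
&\ge j_{3/4}\,\frac{(1-X)^3}{1440}\,\big(8-21X+33X^2+45X^3+15X^4\big)>0 .
\end{align}
Each of the first two inequalities uses that its integrand changes sign only once, and the second also uses $y(X)\ge Xj_{3/4}/4$.
This proves $2\bar a>m=a$ in the wing.

In the core, $H_0=mq_{\max}/2-q_{\max}^2/4$ gives $q_{\max}'=2X(q_{\max}-\rho)/(m-q_{\max})\ge0$, so that $q_{\max}$ increases to $m_*$.
For $X$ in the core, the values of $a$ further out in the core are thus at least $a(X)/2$, and the average over the wing exceeds $m_*/2\ge a(X)/2$.
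Hence $2\bar a>a$ everywhere, and $\mathcal Q<0$ for all $\gamma\le\gamma_*$ once $\e$ is small.

For the states of Appendix~\ref{app:small} let $S_0<3/8$.
By Eqs.~(\ref{eq:edge}) and (\ref{eq:cos}), $Y$ lies between two positive constants.
By Eq.~(\ref{eq:Jint}), $J$ is then positive and comparable to $\gamma\int_X^\infty q^2$, so that $J\lesssim\gamma h^2L\lesssim\e h$.
An integration by parts, with Eqs.~(\ref{eq:inner}) and (\ref{eq:system}), gives $|\int_X^{X_e}Jq'/H|\lesssim h(h+\e)/m_e=\delta_eh\sqrt{m_e}$.
Consequently $\Phi$ is positive and comparable to $h\sqrt m$ on $[0,X_e]$.
Equation~(\ref{eq:wkb2}) holds until $\delta$ reaches a fixed constant, so that $\int_{X_e}^\infty q^2\gtrsim h^2\ln L$.
Therefore $\gamma q\Omega\lesssim1/\ln L$ on $[0,X_e]$, and the integrand in Eq.~(\ref{eq:Qbound}) is positive.
The interval $[0,\frac12]$ contributes an amount $\gtrsim1/(\gamma L)$, whereas $H_e\Lambda\lesssim m_e/\gamma$ is much smaller.
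Again $\mathcal Q<0$.

We can now complete the proof of the statement in Sec.~\ref{sec:law}.
Let $\nu_l\to\nu$ with all $\nu_l<1$.
By Appendix~\ref{app:finite} we can choose states with $\mu\ge l$ and $\gamma_*<1$, for which $n/\mu$ is within $1/l$ of $\nu_l$ and the value of $S$ at $\gamma_*$ is within $1/l$ of $\Psi(\nu_l)$.
Appendices~\ref{app:finite} and \ref{app:small}, applied to this sequence, give $\Psi(\nu_l)\to\Psi(\nu)$, also for $\nu=1$.
Thus $\Psi$ is continuous.
If the statement failed, there would be counterexamples with $\mu\to\infty$, and $h$ would converge along a subsequence.
Both a positive limit and a zero limit have been excluded.

\section{Expansion in the number of notches}
\label{app:few}

Let $g\to\infty$ with $n=o(\mu_0)$.
At threshold $\mu\gtrsim\mu_0$, so that $n/\mu\to0$.
Appendices~\ref{app:finite} and \ref{app:constr} then give $\gamma=\gamma_*$, and $D\to0$ uniformly on $[0,1]$.
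We write $\ell=\sqrt2\,n\e$.

Where $D>0$ we have $v\ge2\sqrt D$, and hence $(\sqrt D)'\le-X$.
The first zero $X_0$ of $D$ therefore tends to zero, and all extrema and nodes of $U$ lie in $[0,X_0]$.
On $[X_0,X_b]$ we have $|D|\le H(X_b)\lesssim\e^{4/3}$.
Choose $X_c\to0$ with $X_c\ge2X_0$ and $X_c\gg\e^{1/3}$.
Then $\int_{X_c/2}^{X_b}v\lesssim\e^{4/3}/X_c=o(\e)$, and after reducing $X_c$ by at most a factor of two we may assume that $v(X_c)\to0$.

We integrate $(\e^2UU')'=\e^2U'^2-mv+v^2$ over $[0,X_c]$ and insert $v^2=2\e^2U'^2+4D$.
Since $\int_0^{X_c}|D|\le X_c^2\int_0^{X_c}v+O(\e^{4/3})$, this gives
\begin{equation}
3\e^2\int_0^{X_c}U'^2\,\dd X=[1+o(1)]\int_0^{X_c}v\,\dd X+o(\e).
\end{equation}
On $[-X_c,X_c]$ the function $U$ makes $n$ monotone swings between values $\pm1+o(1)$, and $\e|U'|=(1-U^2)/\sqrt2+o(1)$ uniformly.
Each swing contributes $\e[2\sqrt2/3+o(1)]$ to $\e^2\int U'^2$, and the two end pieces contribute $o(\e)$.
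Hence
\begin{equation}
\int_0^{X_c}v\,\dd X=\ell+o(\ell+\e),\qquad M_\e=\tfrac43-2\ell+o(\ell+\e).
\label{eq:deficit}
\end{equation}

Let $\sigma=\gamma_*/\e^2$, $j=J/\e^2$ and $j_0=my_0'$, with $y_0(1)=1$.
We integrate
\begin{equation}
(Yj_0-jy_0)'=(p-1/m)jj_0+(\sigma q^2-\sigma_0m^2)Yy_0-f(Yj_0+jy_0)
\end{equation}
from $0$ to the point at which $m=\e^{2/5}$.
On this interval $H\gtrsim m^2$, and Eq.~(\ref{eq:edge}) shows that $Y$ is bounded and that $|j|\lesssim m^3$.
The boundary terms are therefore $O(\e^{6/5})$.
The terms containing $q'$ contribute $O(\e^2+\e^2\int|q'|)=O((n+1)\e^2)$.
In the other terms we use $q/4H-1/m=(4D-mv)/(4mH)$ and $|q^2-m^2|\le2v$.
Beyond $X_c$ these differences contribute $o(\e)$.
On $[0,X_c]$ we have $jj_0\to j_0(0)^2$ and $Yy_0\to0$.
Thus
\begin{equation}
(\sigma-\sigma_0)\Big[\int_0^1m^2y_0^2\,\dd X+o(1)\Big]=j_0(0)^2\ell+o(\ell+\e),
\end{equation}
that is, $\sigma=\sigma_0[1+b\ell+o(\ell+\e)]$.
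Finally, $g_{12}^*/g-1=(\sigma/4\mu^2)[1+O(\e^2)]$ and $\mu=\mu_0(3M_\e/4)^{-2/3}[1+O(\e^2)]$.
Together with Eq.~(\ref{eq:deficit}) these relations prove Eq.~(\ref{eq:few}).

To expand $F$ we return to the averaged problem, with $\ell=\nu/\sqrt2$, $\bar v=m-\rho$ and $D=m^2/4-H$.
The expression for the action turns Eq.~(\ref{eq:nu}) into $\ell=m_*^{-3/2}\int_0^{X_*}(m\bar v-4D)\,\dd X$, and $D\le X_*\int\bar v$.
Hence $\int\bar v=\ell+O(X_*^3)$, and $M=\frac43-2\ell+O(X_*^3)$.
In the core $\rho/4H=1-\bar v+O(X_*^2)$, so that $y/j=X_*-\ell+O(X_*^3)$ at $X_*$.
To this accuracy $\sigma(\nu)$ is the lowest eigenvalue of $-(my')'=\sigma m^2y$ on $(\ell,1)$ with $y(\ell)=0$.
This extends to second order the picture of an excluded segment proposed in Ref.~\cite{LDZ}.
For $X\le X_*/2$, Eq.~(\ref{eq:action}) gives $1-k\gtrsim X_*^2$, since $i$ is Lipschitz.
Thus $T\lesssim\ln(1/X_*)$ there, and $X_*\lesssim\nu\ln(1/\nu)$.

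The bounded solution is $y=\sum_l\alpha_l(1-X)^l$, with $\alpha_0=1$ and
\begin{equation}
2(l+1)^2\alpha_{l+1}=l(l+1)\alpha_l-\sigma(4\alpha_{l-2}-4\alpha_{l-3}+\alpha_{l-4}).
\end{equation}
The series converges for $|1-X|<2$, and its zero at $X=\ell$ corresponds to $\sigma/\sigma_0=1+b\ell+b_2\ell^2+O(\ell^3)$ with $b_2=5.74$.
Inserting this and $M$ in Eq.~(\ref{eq:F}) gives $F=1+(b-2)s/\sqrt2+\frac12(b_2-3b+\frac52)s^2+O(s^3\ln^3(1/s))$, which is Eq.~(\ref{eq:Fexp}).

\end{document}
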